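\documentclass{article}
\usepackage{bm,amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Mutual Learning of Nonlinear Perceptrons through Labels: Optimum Convergence Rate and an Asymptotic Property beyond Ensemble Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{small}
{\bf Abstract--}
We propose a mutual learning method for any number $K$ of sign perceptrons on a connected graph, and analyze it rigorously for finite input dimension $N$. The students first learn from a teacher. The teacher is then removed, and each student sends its neighbors one bit per random unlabeled input. After finitely many iterations, this bit is always the student's own label. From any initial state, the students converge to an explicit limit with root mean square distance $O(N/m)$ after $m$ iterations, and we prove that no method based on labels has a better order in $N$ and $m$. Students that keep only their weights can reach the best classifier that can be built from those weights. Students that also keep their examples, without revealing them, surpass it. With $\alpha N$ examples per student and large $N$, they reach a generalization error of order $1/(K\alpha)$, the optimum order for the pooled examples. Every ensemble of independently trained perceptrons has an error of order at least $1/(\sqrt K\alpha)$.
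\end{small}

\section{Introduction}
Mutual learning, in which perceptrons are trained on each other's outputs, was introduced by Kinzel and coworkers \cite{MKK}. Ensemble learning instead leaves the trained machines unchanged and combines them \cite{Breiman}. Hara and Okada \cite{HO} connected the two. They trained two linear students with a teacher, removed the teacher, and found that mutual learning leads to the average of the two weight vectors. Hara and Yamada \cite{HY} gave each student its own step size. For $N\to\infty$, they showed that a suitable ratio of step sizes leads to the optimum weighted average, and they left nonlinear perceptrons as future work. Later studies treated many linear students, which reach the plain average \cite{HNMO}, and nonlinear students by simulation \cite{SH}.

Learning through exchanged outputs has since become common \cite{Zhang}. For real-valued outputs, there are convergence results for kernel regression \cite{Predd}, a recovery of the pooled predictions by an infinite ensemble \cite{AK}, and nearly minimax rates \cite{Park}. Rostami and Kia \cite{RK} minimize a sum of strongly convex costs by exchanging real projections onto shared random directions. Much less is known when only labels are exchanged. Abourayya et al.\ \cite{FedCT} show that the shared labels stabilize if the local learners are sufficiently accurate. Achanta and Reed \cite{Tally} bound the disagreement between students, but report that students can collapse to a poor consensus when the shared inputs are unlabeled. Neither analysis identifies the classifier on which the students agree. Signs of random projections have also been used to estimate a mean at a central server \cite{VM}.

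In this paper, we propose a mutual learning method through labels whose limit is known exactly. It improves on Ref.~\cite{HY} in three ways. First, the optimum ensemble is reached by any number of nonlinear students, on any connected graph and for finite $N$, with one bit in place of each real output. Second, the optimum ensemble is no longer the best attainable state: students that remember their examples improve on it by a factor of order $\sqrt K$, without any tuning of weights to the individual overlaps. Third, the convergence rate is optimum in $N$ and $m$. To our knowledge, no earlier method based on labels is proved to reach the pooled solution, and no matching bound on the rate was known.

We use several known ideas. The conserved sum of weight vectors underlies Ref.~\cite{HY}. Its use for minimizing a sum of convex functions comes from center-free and zero-gradient-sum algorithms \cite{XB,LT}. Annealing the step size to obtain a $1/m$ error is known for a perceptron with a teacher \cite{BSS}. The loss caused by averaging estimators in high dimensions is studied in Ref.~\cite{RN}.

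Section 2 formulates the model and the learning algorithm. Section 3 proves convergence and obtains the rate. Section 4 compares the limit with ensemble learning and shows that the rate cannot be improved.

\section{Formulation of mutual learning through labels}
In this section, we define the latent teacher, the students, and the learning algorithm. Let $N\ge3$ and $K\ge2$. The latent teacher has a unit weight vector $\bm B\in\mathbb R^N$ and output $\sgn(\bm B\cdot\bm x)$. The inputs $\bm x(m)$, $m=0,1,\ldots$, are independent and uniform on the unit sphere, and all students see them. They carry no teacher label, so they can be generated from shared random numbers.

We write $\langle\cdot\rangle$ for the average and $\theta(\bm J,\bm J')$ for the angle between two vectors, with $\sgn0=1$ and $\theta(\bm0,\cdot)=\pi/2$. Two perceptrons disagree with probability $\theta/\pi$, so the generalization error is $\epsilon_g(\bm J)=\theta(\bm J,\bm B)/\pi$. By rotational symmetry,
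\begin{equation}
\langle\sgn(\bm J\cdot\bm x)\,\bm x\rangle=\kappa\frac{\bm J}{|\bm J|},\qquad \kappa=\langle|x_1|\rangle,\qquad \sqrt{2/\pi}\le\sqrt N\kappa\le1.
\label{hebb}
\end{equation}
For $|\bm J|\le1$, a unit vector $\bm c$, and $\theta=\theta(\bm J,\bm c)$, we also have
\begin{equation}
\frac\theta\pi\le|\bm J-\bm c|,\qquad |\bm J|\frac\theta\pi+\frac{1-|\bm J|}2\le|\bm J-\bm c|.
\label{angle}
\end{equation}
Indeed, for $\theta<\pi/2$ we have $2\theta/\pi\le\sin\theta\le|\bm J-\bm c|$ and $1-|\bm J|\le|\bm J-\bm c|$, and otherwise $|\bm J-\bm c|\ge1$.

The students are the vertices of a connected graph with edge weights $a_{kk'}=a_{k'k}\ge0$. We scale the weights so that the nonzero eigenvalues of the graph Laplacian $L$ lie in $[\nu,1]$, where $\nu>0$.

Initial learning gives student $k$ a unit vector $\bm J_0^k$. The student then keeps a vector $\bm w^k$, which starts at $\bm w^k(0)=C_k\bm J_0^k$ for a real coefficient $C_k$. It may also keep a private convex loss $P_k$, with $\nabla P_k(\bm0)=\bm0$ and a $\beta$-Lipschitz gradient. The case $P_k=0$ describes a student that has forgotten its examples, as in Ref.~\cite{HY}.

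At iteration $m$, before seeing $\bm x(m)$, the student sets its weight vector to
\begin{equation}
\bm J^k(m)=\mathop{\rm argmin}_{|\bm J|\le1}\Bigl\{P_k(\bm J)+\frac{\tau_m}2|\bm J|^2-\bm w^k(m)\cdot\bm J\Bigr\}.
\label{student}
\end{equation}
Using private randomness, it then sends its neighbors the bit
\begin{equation}
\sigma_k(m)=\begin{cases}\sgn(\bm J^k(m)\cdot\bm x(m))&\text{with probability }|\bm J^k(m)|,\\ \text{a fair coin }\pm1&\text{otherwise.}\end{cases}
\label{output}
\end{equation}
The learning equation is
\begin{equation}
\bm w^k(m+1)=\bm w^k(m)+\eta_m\sum_{k'}a_{kk'}\bigl(\sigma_{k'}(m)-\sigma_k(m)\bigr)\bm x(m).
\label{learn}
\end{equation}
Given constants $\tau>0$ and $\Gamma\ge K\beta+2\sum_k|\bm w^k(0)|$, we use the schedules
\begin{equation}
\eta_m=\frac{64\,\Gamma\sqrt N}{\nu\,(m+m_0)},\qquad \tau_m=\tau\Bigl(1+\sqrt{\frac{m_0}{m+m_0}}\Bigr),\qquad m_0=\frac{2^{11}KN}{\nu}.
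\label{schedule}
\end{equation}

For $P_k=0$, Eq.~(\ref{student}) gives $\bm J^k=\bm w^k/\max(|\bm w^k|,\tau_m)$. Equation (\ref{learn}) is then the perceptron rule for $\bm w^k/C_k$ with step size $\eta_m/C_k$ (for $C_k>0$), and the coin is used only when $\bm w^k$ is short. The direction of a short vector is easily disturbed. The coin weakens the influence of such a student, which lets its neighbors restore its length.

\section{Theory}
In this section, we first identify the stationary states. We then bound the restoring force and the noise, and solve the resulting recurrence. The initial state and the losses are fixed throughout, and $\bm B$ plays no role.

Since $a_{kk'}$ is symmetric, Eq.~(\ref{learn}) conserves $\bm M=\sum_k\bm w^k(m)$. We assume that there are a unit vector $\bm J^*$ and a number $\lambda$ with
\begin{equation}
\bm M=\sum_k\nabla P_k(\bm J^*)+\lambda\bm J^*,\qquad\lambda\ge2K\tau.
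\label{kkt}
\end{equation}
This says that $\bm J^*$ minimizes $\sum_kP_k(\bm J)-\bm M\cdot\bm J$ over the unit ball, with an active constraint. Section 4 verifies the assumption in the cases of interest. Convexity gives $\bm J^*\cdot\nabla P_k(\bm J^*)\ge0$. Hence $\lambda\le|\bm M|$ and $\Gamma\ge K\beta+2\lambda$.

The stationary states at iteration $m$ form the nonempty compact set
\begin{equation}
W_m=\Bigl\{\bm w_*:\ \bm w_*^k=\nabla P_k(\bm J^*)+\rho_k^*\bm J^*,\ \ \rho_k^*\ge\tau_m,\ \ \sum_k\rho_k^*=\lambda\Bigr\}.
\end{equation}
Since $\tau_m$ decreases, $W_m\subset W_{m+1}$. Each difference $\bm y=\bm w(m)-\bm w_*$ satisfies $\sum_k\bm y^k=\bm0$. On this subspace we use the inner product $(\bm y,\bm y')=\sum_{k,k'}L^+_{kk'}\,\bm y^k\cdot\bm y'^{k'}$, where $L^+$ is the pseudoinverse. Its norm satisfies
\begin{equation}
\sum_k|\bm y^k|^2\le\|\bm y\|^2\le\frac1\nu\sum_k|\bm y^k|^2.
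\end{equation}
Our order parameters are
\begin{equation}
\delta_k=|\bm J^k-\bm J^*|,\qquad z=\frac1A\min_{\bm w_*\in W_m}\|\bm w-\bm w_*\|,\qquad A=\frac\Gamma{\sqrt\nu}.
\end{equation}

We first bound the restoring force $D=\sum_k(\bm J^k-\bm J^*)\cdot(\bm w^k-\bm w_*^k)$, for any $\bm w_*\in W_m$. The optimality condition for Eq.~(\ref{student}) is
\begin{equation}
\bm w^k=\nabla P_k(\bm J^k)+\rho_k\bm J^k,\qquad\rho_k\ge\tau_m,\qquad \rho_k=\tau_m\ \text{ if }|\bm J^k|<1.
\label{local}
\end{equation}
Put $\bm g_k=\nabla P_k(\bm J^k)-\nabla P_k(\bm J^*)$ and $b_k=\bm g_k\cdot(\bm J^k-\bm J^*)\ge0$. The gradient of a smooth convex function is cocoercive, that is, $|\bm g_k|^2\le\beta b_k$. Expanding the product gives
\begin{equation}
(\bm J^k-\bm J^*)\cdot(\bm w^k-\bm w_*^k)=b_k+\frac{\rho_k+\rho_k^*}2\delta_k^2+\frac{\rho_k^*-\rho_k}2\bigl(1-|\bm J^k|^2\bigr).
\end{equation}
The last term is nonnegative by Eq.~(\ref{local}). Therefore
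\begin{equation}
D\ge\sum_k\Bigl(b_k+\frac{\rho_k\delta_k^2}2\Bigr),\qquad\delta_k\le\frac{|\bm w^k-\bm w_*^k|}{\tau_m},\qquad \sum_k\delta_k^2\le\frac{A^2z^2}{\tau^2},
\label{mono}
\end{equation}
where the third inequality is the second applied to the nearest $\bm w_*$.

Now let $S=\sum_k(|\bm g_k|+\rho_k\delta_k)$. We have
\begin{equation}
\bm w^k-\nabla P_k(\bm J^*)-\rho_k\bm J^*=\bm g_k+\rho_k(\bm J^k-\bm J^*).
\end{equation}
Summing over $k$ and using Eq.~(\ref{kkt}) gives $|\lambda-\sum_k\rho_k|\le S$. Since $K\tau_m\le\lambda$, we can move all the $\rho_k$ in the same direction, keeping them at least $\tau_m$, until their sum is $\lambda$. This produces a point $\bm w_*'\in W_m$ with $\sum_k|\bm w^k-\bm w_*'^k|\le2S$, so $\Gamma z\le2S$. On the other hand, the Cauchy--Schwarz inequality and Eq.~(\ref{mono}) give
\begin{equation}
S^2\le\Bigl(K\beta+2\sum_k\rho_k\Bigr)D\le(\Gamma+2S)D.
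\end{equation}
Because $S^2/(\Gamma+2S)$ increases with $S$, we obtain
\begin{equation}
D\ge\frac{\Gamma z^2}{4(1+z)}.
\label{force}
\end{equation}

Next, we evaluate one iteration. Let $\langle\cdot\rangle_m$ be the average conditioned on the history before $\bm x(m)$ is drawn. The increment is $\Delta\bm w^k=-\eta_m(L\sigma)_k\bm x$, and Eqs.~(\ref{hebb}) and (\ref{output}) give $\langle\sigma_k\bm x\rangle_m=\kappa\bm J^k$. Using $\sum_k(\bm w^k-\bm w_*^k)=\bm0$, we find
\begin{equation}
\langle(\bm w-\bm w_*,\Delta\bm w)\rangle_m=-\eta_m\kappa D,\qquad\|\Delta\bm w\|^2=\eta_m^2\,\sigma^TL\sigma\le\eta_m^2K.
\label{step}
\end{equation}
Subtracting $\sgn(\bm J^*\cdot\bm x)$ from every $\sigma_k$ does not change $\sigma^TL\sigma$. This form is thus at most four times the number of bits that differ from $\sgn(\bm J^*\cdot\bm x)$. By Eq.~(\ref{angle}),
\begin{equation}
\langle\sigma^TL\sigma\rangle_m\le4\sum_k\delta_k\le\frac{4\sqrt KAz}\tau.
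\label{noise}
\end{equation}
The noise therefore vanishes at the stationary states. This is why the distance decays as $1/m$ rather than $1/\sqrt m$.

The bound (\ref{force}) grows only linearly for large $z$, so we follow $\Psi_m=\cosh z-1$ instead of $z^2$. Write $n=m+m_0$, and take $\bm w_*$ to be the nearest point of $W_m$. This point also belongs to $W_{m+1}$. Equation (\ref{schedule}) gives
\begin{equation}
\frac{\|\Delta\bm w\|^2}{A^2}\le\frac{\eta_m^2K}{A^2}=\frac{2^{12}KN}{\nu n^2}\le\frac2n\le\frac14.
\label{small}
\end{equation}
The Hessian of $\bm y\mapsto\cosh\|\bm y\|$ has norm at most $\cosh\|\bm y\|$, and $\cosh(z+\frac12)\le2\cosh z$. Taylor's theorem and Eq.~(\ref{step}) then give
\begin{equation}
\langle\Psi_{m+1}\rangle_m\le\Psi_m-\frac{\eta_m\kappa}{A^2}\,\frac{\sinh z}z\,D+\frac{\eta_m^2}{A^2}(\Psi_m+1)\langle\sigma^TL\sigma\rangle_m.
\end{equation}
We have $\Psi_m=\sinh z\tanh(z/2)\le2z\sinh z/(1+z)$. By Eq.~(\ref{force}), the subtracted term is therefore at least $8\sqrt N\kappa\Psi_m/n\ge6\Psi_m/n$. In the last term, we use Eq.~(\ref{small}) for the part containing $\Psi_m$, and Eq.~(\ref{noise}) with $z\le\sqrt{2\Psi_m}$ for the rest. This yields
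\begin{equation}
\langle\Psi_{m+1}\rangle_m\le\Bigl(1-\frac4n\Bigr)\Psi_m+\frac{2HN}{n^2}\sqrt{\Psi_m},\qquad H=\frac{2^{13}\sqrt{2K}\,\Gamma}{\tau\nu^{3/2}}.
\label{recurrence}
\end{equation}

We solve Eq.~(\ref{recurrence}) by induction. Initially, $\sum_k|\bm w^k(0)-\bm w_*^k|\le\sum_k|\bm w^k(0)|+K\beta+\lambda\le\Gamma$, so $z\le1$ and $\Psi_0<1$. Since $\Gamma\ge4K\tau$, we also have $HN/m_0\ge1$. If $\langle\Psi_m\rangle\le(HN/n)^2$, then Jensen's inequality gives
\begin{equation}
\langle\Psi_{m+1}\rangle\le\Bigl(1-\frac2n\Bigr)\Bigl(\frac{HN}n\Bigr)^2\le\Bigl(\frac{HN}{n+1}\Bigr)^2.
\end{equation}
Hence, for all $m$,
\begin{equation}
\langle z^2\rangle\le2\Bigl(\frac{HN}{m+m_0}\Bigr)^2.
\label{solution}
\end{equation}

Finally, we show that the coin is eventually not used. Below, $c$ denotes constants that depend only on $K$, $\nu$, and $\Gamma/\tau$. Fix $m_1$ and put $n_1=m_1+m_0$. Let $\bm w_*$ be the point of $W_{m_1}$ nearest to $\bm w(m_1)$, and let $V_m=\|\bm w(m)-\bm w_*\|^2/\tau^2$ for $m\ge m_1$. Since $D\ge0$, Eqs.~(\ref{step}) and (\ref{noise}) give
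\[
\langle V_{m+1}\rangle_m\le V_m+4(\eta_m/\tau)^2\sum_k\delta_k .
\]
By Eqs.~(\ref{mono}) and (\ref{solution}), $\langle V_{m_1}\rangle$ and the sum over $m\ge m_1$ of the averaged increments are both at most $c(N/n_1)^2$. Optional stopping gives
\begin{equation}
\Pr\Bigl(\sup_{m\ge m_1}V_m\ge r^2\Bigr)\le\frac{cN^2}{n_1^2r^2}.
\label{maximal}
\end{equation}
As $\delta_k^2\le V_m$, this proves almost sure convergence.

If $|\bm J^k(m)|<1$, then $\rho_k=\tau_m$, and
\begin{equation}
(\rho_k^*-\tau_m)\bm J^*=\bm g_k+\tau_m(\bm J^k-\bm J^*)-(\bm w^k-\bm w_*^k).
\end{equation}
By Eq.~(\ref{mono}), the right side has norm at most $(2\tau+\beta)\sqrt{V_m}$. For $m+m_0\ge4n_1$, the left side has norm at least $\tau_{m_1}-\tau_m\ge\frac\tau2\sqrt{m_0/n_1}$. By Eq.~(\ref{maximal}), the probability that this happens for any such $m$ is at most $cN/n_1$. Combining these estimates, we obtain the following.

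\medskip\noindent
{\bf Result 1.} {\it Assume Eq.~(\ref{kkt}). For every $N\ge3$, every connected graph, and every $m\ge0$,
\begin{equation}
\Bigl\langle\sum_k|\bm J^k(m)-\bm J^*|^2\Bigr\rangle^{1/2}\le2^{14}\sqrt K\Bigl(\frac\Gamma{\tau\nu}\Bigr)^2\frac N{m+m_0}.
\label{rate}
\end{equation}
All students converge to $\bm J^*$ almost surely. The probability that any student uses the coin at iteration $m$ or later is at most $cN/(m+m_0)$.}
\medskip

By Eq.~(\ref{angle}), $|\epsilon_g(\bm J^k)-\epsilon_g(\bm J^*)|\le\delta_k$, so the generalization error converges at the same rate.

The derivation did not use the form of $\bm w^k(0)$. Given any convex losses $F_k$ with Lipschitz gradients, we may take $P_k(\bm J)=F_k(\bm J)-\nabla F_k(\bm0)\cdot\bm J$ and $\bm w^k(0)=-\nabla F_k(\bm0)$. The students then minimize $\sum_kF_k$ over the unit ball, provided that the constraint has a multiplier $\lambda\ge2K\tau$.

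\section{Results}
Result 1 reduces the asymptotic property of mutual learning to the study of $\bm J^*$. In this section, we examine $\bm J^*$ for students without and with stored examples, and then turn to the convergence rate.

\subsection{Convergence to the optimum ensemble}
Let $P_k=0$. Then Eq.~(\ref{kkt}) holds with $\bm J^*=\bm M/|\bm M|$ and $\lambda=|\bm M|$, provided that $2K\tau\le|\bm M|$. The students therefore converge to the direction of $\sum_kC_k\bm J_0^k$. The coefficients may have either sign.

Define the overlaps $R_k=\bm B\cdot\bm J_0^k$ and $q_{kk'}=\bm J_0^k\cdot\bm J_0^{k'}$. As in Ref.~\cite{HY}, suppose that they are known, and choose the coefficients to solve
\begin{equation}
\sum_{k'}q_{kk'}C_{k'}=R_k.
\label{opt}
\end{equation}
Then $\bm M$ is the orthogonal projection of $\bm B$ onto the span of the students. Appendix A shows that this choice is Bayes-optimal, which gives the following.

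\medskip\noindent
{\bf Result 2.} {\it Let the joint distribution of $\bm B,\bm J_0^1,\ldots,\bm J_0^K$ be invariant under orthogonal transformations. Take $P_k=0$, the coefficients (\ref{opt}), and $2K\tau\le|\bm M|$. Every student converges, at the rate (\ref{rate}), to a classifier whose average generalization error is minimum among all classifiers built from the vectors $\bm J_0^k$ and the overlaps $R_k$.}
\medskip

The comparison includes weighted votes and nonlinear combinations of the outputs. For a linear teacher, the limiting output $|\bm M|\,\bm J^*\cdot\bm x$ likewise minimizes the squared error, and $|\bm M|^2=\sum_kC_kR_k$ is known from the overlaps. For $K=2$, this output is at least as good as the optimum of Ref.~\cite{HY}, where the two weights must sum to one.

\subsection{Asymptotic property beyond the optimum ensemble}
Now let student $k$ keep its set $\mathcal D_k$ of examples $(\bm\xi_\mu,y_\mu)$, where $y_\mu=\sgn(\bm B\cdot\bm\xi_\mu)$. With $(s)_+=\max(s,0)$ and $\Lambda>0$, we set
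\begin{equation}
P_k(\bm J)=\frac\Lambda{2N}\sum_{\mu\in\mathcal D_k}(-y_\mu\bm\xi_\mu\cdot\bm J)_+^2,\qquad P=\sum_kP_k.
\label{penalty}
\end{equation}
We assume only that $\bm M\cdot\bm B\ge2K\tau$. For $C_k=1$, this requires just a lower bound $2\tau$ on the mean overlap.

Let $\bm J^*$ minimize $P(\bm J)-\bm M\cdot\bm J$ over the unit ball. Then $\bm M=\nabla P(\bm J^*)+\lambda\bm J^*$, where $\lambda\ge0$, and $\lambda=0$ unless $|\bm J^*|=1$. Since $y_\mu\bm\xi_\mu\cdot\bm B\ge0$, we have $\bm B\cdot\nabla P\le0$ everywhere. Hence
\begin{equation}
\lambda\,\bm J^*\cdot\bm B\ge\bm M\cdot\bm B>0.
\end{equation}
It follows that $|\bm J^*|=1$, $\bm J^*\cdot\bm B>0$, and $\lambda\ge2K\tau$, so Eq.~(\ref{kkt}) holds. Since $P$ is homogeneous of degree two, we also have $\lambda=\bm M\cdot\bm J^*-2P(\bm J^*)$. Therefore
\begin{equation}
P(\bm J^*)<\frac{|\bm M|}2,\qquad\bm J^*\cdot\bm B\ge\frac{\bm M\cdot\bm B}\lambda\ge\frac{\bm M\cdot\bm B}{|\bm M|}.
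\label{better}
\end{equation}
Equality in the last step forces $\bm J^*=\bm M/|\bm M|$ and $P(\bm M)=0$. Thus, for arbitrary example inputs, the limit is never worse than the ensemble $\bm M$. It is strictly better whenever $y_\mu\bm\xi_\mu\cdot\bm M<0$ for some stored example.

To measure the gain, let $\bm B$ be uniform, and give each student $\lfloor\alpha N\rfloor$ independent standard Gaussian inputs $\bm\xi_\mu$. We fix $K$ and $\alpha\ge1$, take $C_k=1$, and let $N\to\infty$.

Condition on $\bm B$ and on $g_\mu=|\bm B\cdot\bm\xi_\mu|$. The components of the vectors $y_\mu\bm\xi_\mu$ orthogonal to $\bm B$ form a standard Gaussian matrix $G$ with $N-1$ columns. Write a unit vector as $\bm J=\cos\theta\,\bm B-\sin\theta\,\bm u$, with $\bm u\perp\bm B$ and $|\bm u|=1$. Then
\[
(-y_\mu\bm\xi_\mu\cdot\bm J)_+=(\sin\theta\,(G\bm u)_\mu-\cos\theta\,g_\mu)_+ ,
\]
which is nondecreasing in $\theta\in[0,\pi/2]$. For $0<\theta_0\le\theta\le\pi/2$, it follows that
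\begin{equation}
\sqrt{\frac{2NP(\bm J)}\Lambda}\ge Y=\min_{|\bm u|=1}\ \max_{\bm v\ge0,\,|\bm v|\le1}\bm v\cdot(\sin\theta_0\,G\bm u-\cos\theta_0\,\bm g).
\end{equation}

We use the Gaussian min--max theorem \cite{Gordon,TOH}. For compact ranges of $\bm u$ and $\bm v$, a continuous function $\psi$, and independent standard Gaussian vectors $\bm h,\bm h'$, it states that
\begin{multline}
\Pr\bigl(\min_{\bm u}\max_{\bm v}\{\bm v\cdot G\bm u+\psi(\bm u,\bm v)\}<s\bigr)\\
\le2\Pr\bigl(\min_{\bm u}\max_{\bm v}\{|\bm u|\,\bm h\cdot\bm v+|\bm v|\,\bm h'\cdot\bm u+\psi(\bm u,\bm v)\}\le s\bigr).
\end{multline}
For $Y$, the min--max on the right is at least $|(\sin\theta_0\,\bm h-\cos\theta_0\,\bm g)_+|-\sin\theta_0\,|\bm h'|$. Integration in polar coordinates gives
\begin{equation}
\langle(\sin\theta_0\,h_\mu-\cos\theta_0\,g_\mu)_+^2\rangle=\frac2\pi\int_0^{\theta_0}\sin^2\phi\,d\phi=\frac{\theta_0-\sin\theta_0\cos\theta_0}\pi.
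\end{equation}
By the law of large numbers, $Y/\sqrt N\ge\Theta-o(1)$ in probability, where
\begin{equation}
\Theta=\sqrt{\frac{K\alpha}\pi(\theta_0-\sin\theta_0\cos\theta_0)}-\sin\theta_0.
\label{Theta}
\end{equation}

Suppose that $\Theta>0$ and $\Lambda\Theta^2>K$. With probability tending to one, every unit vector with $\theta_0\le\theta\le\pi/2$ then has $P(\bm J)>K/2\ge|\bm M|/2$. Equation (\ref{better}) therefore gives $\theta(\bm J^*,\bm B)<\theta_0$. Since $\theta_0-\sin\theta_0\cos\theta_0\ge\frac23\sin^3\theta_0$, the choice $\sin\theta_0=6\pi/(K\alpha)$ gives $\Theta\ge6\pi/(K\alpha)$, so $\Lambda=K^3\alpha^2/300$ suffices.

Also with probability tending to one, each student's matrix of inputs has operator norm at most $(2+\sqrt\alpha)\sqrt N$. We may thus take $\beta=\Lambda(2+\sqrt\alpha)^2$ and $\Gamma=K(\beta+2)$, which do not depend on $N$. Together with the bound on ensembles in Appendix A, this proves the following.

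\medskip\noindent
{\bf Result 3.} {\it In this Gaussian model, let $K\alpha>6\pi$, $\Lambda=K^3\alpha^2/300$, and $C_k=1$. Suppose that $\sum_kR_k\ge2K\tau$ with probability tending to one, for a fixed $\tau>0$. Then, with probability tending to one over the initial learning, every student satisfies
\begin{equation}
\langle\epsilon_g(\bm J^k(m))\rangle\le\frac1\pi\arcsin\frac{6\pi}{K\alpha}+\frac{c'N}{m+m_0}\qquad\text{for all }m,
\label{pooled}
\end{equation}
where $c'$ depends only on $K,\alpha,\nu,\tau$. In contrast, let each $\bm J_0^k$ be computed independently from $\mathcal D_k$ by an algorithm that commutes with orthogonal transformations. Then every classifier built from $\bm J_0^1,\ldots,\bm J_0^K$ has an average generalization error of at least
\begin{equation}
\frac1\pi\arctan\frac1{3\sqrt K\,\alpha}-o(1).
\label{ensemble}
\end{equation}}

Mutual learning thus improves on the optimum ensemble by a factor of order $\sqrt K$, using $O(N)$ bits per student for fixed $K,\alpha,\nu,\tau$. Appendix A also shows that no perceptron trained on all the examples together has an error of smaller order than $1/(K\alpha)$. For large $K\alpha$ and sufficiently large $\Lambda$, Eq.~(\ref{Theta}) reduces the first term of Eq.~(\ref{pooled}) to $(3/2+o(1))/(K\alpha)$. This agrees with the replica-symmetric value for the worst perceptron consistent with all the examples \cite{EV}.

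\subsection{Optimality of the convergence rate}
We now allow any learning algorithm based on labels. Before seeing $\bm x(m)$, each student chooses $\bm J^k(m)$ in the unit ball as an arbitrary function of its initial information, its private randomness, and all that it has observed. It then answers by Eq.~(\ref{output}). This class contains our method and every method in which students send only their current labels.

The target $\bm J^*$ is a random unit vector determined before mutual learning. Let $\mathcal G$ be the initial information and the private randomness of student 1, and let $K_1$ be the number of its neighbors. We express its initial uncertainty by the condition
\begin{equation}
\Pr(|\bm J^*-\bm c|\le r\mid\mathcal G)\le(\omega r)^{N-2}\qquad\text{for all }\bm c\in\mathbb R^N,\ r>0,
\label{uncertain}
\end{equation}
for some constant $\omega$. Suppose that positive numbers $\varepsilon_m$ satisfy $\langle|\bm J^k(m)-\bm J^*|^2\rangle\le\varepsilon_m^2$ for all $k$ and $m$.

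Let $\mathcal H_m$ consist of $\mathcal G$ and the inputs and bits seen by student 1 before iteration $m$. We bound the mutual information $I_T=I(\bm J^*;\mathcal H_T\mid\mathcal G)$ from both sides.

The event $|\bm J^1(T)-\bm J^*|\le2\varepsilon_T$ has probability at least $3/4$. If $\bm J^*$ and $\mathcal H_T$ were independent given $\mathcal G$, its probability would be at most $(2\omega\varepsilon_T)^{N-2}$. The data processing inequality gives
\begin{equation}
I_T\ge\frac34(N-2)\ln\frac1{2\omega\varepsilon_T}-\ln2.
\end{equation}

For the upper bound, we use the chain rule. The input $\bm x(m)$ is independent of $(\bm J^*,\mathcal H_m)$, so only the received bits contribute. Given $\bm x(m)$ and the senders' vectors, these bits are independent of each other and of $(\bm J^*,\mathcal H_m)$. The contribution of iteration $m$ is therefore at most the sum, over the neighbors, of the average Kullback--Leibler divergence from the distribution (\ref{output}) to any reference distribution determined by $\mathcal H_m$ and $\bm x(m)$.

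Let $\bm c$ be the direction of $\bm J^1(m)$, or a fixed unit vector if $\bm J^1(m)=\bm0$. Then $|\bm J^k-\bm c|\le\delta_k+2\delta_1$, whose root mean square is at most $3\varepsilon_m$. Appendix B constructs a reference distribution from $\bm c$ and $\bm x(m)$ for which each divergence averages at most $24\varepsilon_m$. Consequently,
\begin{equation}
\frac34(N-2)\ln\frac1{2\omega\varepsilon_T}\le\ln2+24K_1\sum_{m<T}\varepsilon_m.
\label{info}
\end{equation}
If $\varepsilon_m\le bN/m$ for all large $m$, comparing the coefficients of $\ln T$ gives $\frac34(N-2)\le24K_1bN$. We have proved the following.

\medskip\noindent
{\bf Result 4.} {\it Under Eq.~(\ref{uncertain}), every learning algorithm in the above class satisfies}
\begin{equation}
\limsup_{m\to\infty}\frac mN\max_k\bigl\langle|\bm J^k(m)-\bm J^*|^2\bigr\rangle^{1/2}\ge\frac{N-2}{32K_1N}.
\end{equation}

Results 1 and 4 both apply to the ensemble problem with independent students. Take $P_k=0$ and $\bm J_0^k=R_k\bm B+\sqrt{1-R_k^2}\,\bm u^k$, with fixed $R_k\in(0,1)$, fixed $C_k>0$, and independent uniform unit vectors $\bm u^k\perp\bm B$. Student 1 initially knows $\bm J_0^1$ and these constants. The number $r_0=\bm M\cdot\bm B=\sum_kC_kR_k$ is fixed, so Result 1 holds with $\tau=r_0/(2K)$.

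To check Eq.~(\ref{uncertain}), condition on $\bm B$ and on all $\bm u^k$ except $\bm u^2$. We have $\bm M=r_0\bm J^*/(\bm J^*\cdot\bm B)$ and $\bm J^*\cdot\bm B\ge r_0/\sum_kC_k$. Hence $\bm u^2$ is a Lipschitz function of $\bm J^*$, with a constant independent of $N$. The values of $\bm u^2$ for which $|\bm J^*-\bm c|\le r$ thus have diameter at most $\omega r$, for some $\omega$ independent of $N$. The cap estimate (\ref{cap}) in dimension $N-1$ then gives Eq.~(\ref{uncertain}). The optimum rate for this problem is therefore of order $N/m$.

Result 4 concerns students that must classify well throughout learning. It does not exclude faster schemes that encode their weights in the bits and accept large errors in the meantime. Equation (\ref{info}) bounds from below the accumulated error of such schemes.

\section{Conclusion}
We have proposed a mutual learning method in which nonlinear perceptrons exchange one bit per unlabeled input. We first identified its limit through a conserved vector. We then showed that the noise of the updates is proportional to the remaining distance, and obtained the rate $N/m$ for every connected graph and finite $N$. An information-theoretic argument showed that this order is optimum.

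Next, we compared the limit with ensemble learning. Without stored examples, mutual learning reaches the Bayes-optimal ensemble. With stored examples, it reaches the order $1/(K\alpha)$ of pooled learning, which no ensemble of independently trained perceptrons attains as $K$ grows. Our constants are conservative, and the upper and lower bounds on the rate do not match in their dependence on $K$ and the graph. That dependence, and the extension to networks with hidden units, remain open.

\appendix
\section{Ensemble learning}
We first prove the optimality used in Result 2. Condition on the vectors $\bm J_0^k$ and the overlaps $R_k$, and write $\bm B=\bm M+\bm b$, where $\bm M$ is the projection given by Eq.~(\ref{opt}). The conditional distribution is invariant under the reflection that fixes the span of the students and reverses its orthogonal complement. Thus $\bm b$ and $-\bm b$ have the same conditional distribution. For each $\bm x$, a most probable teacher label is then $\sgn(\bm M\cdot\bm x)$, and the conditional mean of $\bm B\cdot\bm x$ is $\bm M\cdot\bm x$. In particular, every classifier built from the students has an average error of at least $\langle\theta(\bm M,\bm B)\rangle/\pi$.

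We next prove Eq.~(\ref{ensemble}), starting with a standard counting argument \cite{Cover,Long}. For a fixed unit vector and a uniform $\bm B$, $\sin^2\theta$ has the beta distribution with parameters $(N-1)/2$ and $1/2$. Rescaling the variable in the beta integral gives
\begin{equation}
\Pr(\sin\theta\le s)\le s^{N-1}.
\label{cap}
\end{equation}
Fix the inputs and the internal randomness of student $k$. By Cover's theorem \cite{Cover}, perceptrons produce at most $2(e\alpha)^N$ label patterns on these inputs, so $\bm J_0^k$ takes at most this many values. Hence
\begin{equation}
\Pr\Bigl(\sqrt{1-R_k^2}\le\frac1{3\alpha}\Bigr)\le6\alpha\Bigl(\frac e3\Bigr)^N\to0.
\label{count}
\end{equation}
The same argument, with $K\alpha$ in place of $\alpha$, applies to a perceptron trained on the pooled examples.

Given $\bm B$, the students are independent, and the distribution of each is invariant under the orthogonal transformations that fix $\bm B$. Thus $\bm J_0^k=R_k\bm B+\sqrt{1-R_k^2}\,\bm u^k$, where the $\bm u^k\perp\bm B$ are independent uniform unit vectors. Their pairwise inner products tend to zero in probability. Simultaneously for all coefficients, the component of $\bm M=\sum_kC_k\bm J_0^k$ orthogonal to $\bm B$ therefore has squared norm $(1+o(1))\sum_kC_k^2(1-R_k^2)$. The Cauchy--Schwarz inequality and Eq.~(\ref{count}) give
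\begin{equation}
\cot^2\theta(\bm M,\bm B)\le(1+o(1))\sum_k\frac{R_k^2}{1-R_k^2}\le9K\alpha^2
\end{equation}
with probability tending to one. Combined with the first paragraph, this proves Eq.~(\ref{ensemble}).

\section{Information carried by one label}
Let a unit vector $\bm c$ and a vector $\bm J$ in the unit ball be jointly independent of $\bm x$. Put $\delta=|\bm J-\bm c|$, and suppose that $\langle\delta^2\rangle\le s^2$ with $s>0$. We construct a reference distribution whose average divergence from the output (\ref{output}) is at most $8s$. Section 4.3 uses $s=3\varepsilon_m$.

For $s>1/2$, a fair coin gives a divergence of at most $\ln2\le8s$. For $s\le1/2$, put $\zeta=\sqrt N|\bm c\cdot\bm x|$, and let the reference bit differ from $\sgn(\bm c\cdot\bm x)$ with probability
\begin{equation}
\bar p=\min\Bigl(\frac12,\ s+\frac{s^2}{\zeta^2}\Bigr).
\end{equation}
The true bit differs from $\sgn(\bm c\cdot\bm x)$ with probability $p=|\bm J|\chi+(1-|\bm J|)/2$, where $\chi$ is the indicator of $\sgn(\bm J\cdot\bm x)\ne\sgn(\bm c\cdot\bm x)$. Since $\bar p\le1/2$, the divergence is at most $p\ln(p/\bar p)+2\bar p$.

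If $\chi=1$, then $p\ln(p/\bar p)\le\ln(1/\bar p)\le1+\zeta/s$. If $\chi=0$, then $p\le\delta/2$, and $p\ln(p/\bar p)\le p^2/\bar p\le\delta^2/(4s)$. Averaging over $\bm x$ with Eqs.~(\ref{hebb}) and (\ref{angle}) gives
\begin{equation}
\langle\chi\rangle_{\bm x}\le\delta,\qquad\langle\zeta\chi\rangle_{\bm x}=\sqrt N\kappa\,\frac{1-\cos\theta(\bm J,\bm c)}2\le\delta^2.
\end{equation}
The last step uses $|\bm J/|\bm J|-\bm c|\le2\delta$, and is immediate for $\bm J=\bm0$. For $N\ge3$, the density of $\zeta$ is at most $\sqrt{2/\pi}<1$, so
\begin{equation}
\langle\bar p\rangle\le s+\int_0^\infty\min\Bigl(\frac12,\frac{s^2}{\zeta^2}\Bigr)d\zeta=(1+\sqrt2)s.
\end{equation}
The average divergence is therefore at most $s+s+s/4+2(1+\sqrt2)s<8s$.

\end{document}
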